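\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb}

\newcommand{\bbN}{\mathbb N}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbP}{\mathbb P}
\newcommand{\cB}{\mathcal B}
\newcommand{\fc}{\mathfrak c}
\newcommand{\rs}{\restriction}
\newcommand{\vn}{\mathbin{\overline\otimes}}
\DeclareMathOperator{\Dim}{Dim}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\cf}{cf}

\newtheorem{thm}{Theorem}[section]
\newtheorem{theorem}{Theorem}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\title[Prescribing irreducible representations]{Prescribing the irreducible representations of simple nuclear C*-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We construct, in ZFC, simple nuclear C*-algebras with a prescribed number of irreducible representations in each dimension up to the continuum. One of them has exactly two, one separable and one nonseparable. These algebras have only inner automorphisms and are not isomorphic to their opposites. Whether the obvious cardinality bound is the only restriction on the dimensions of the irreducible representations of a simple C*-algebra is independent of ZFC.
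\end{abstract}

\maketitle

Farah \cite{Fa:Graphs} found a simple nuclear C*-algebra that acts irreducibly on a separable Hilbert space and also on a nonseparable one. Thus the homogeneity theorem of Kishimoto, Ozawa and Sakai \cite{KOS} does not extend to nonseparable nuclear algebras. The example raises the question of which dimensions can occur together, and how often.

For a cardinal $\lambda$ let $m_A(\lambda)$ be the number of unitary equivalence classes of irreducible representations of $A$ on $\ell^2(\lambda)$. Put $\Dim(A)=\{\lambda: m_A(\lambda)\neq0\}$ and $\fc=2^{\aleph_0}$.

\begin{theorem}\label{T1}
Let $m$ assign a cardinal to every cardinal, and let it vanish outside the interval $[\aleph_0,\fc]$. Assume that
\begin{enumerate}
\item\label{T1.1} $\sum_\lambda \lambda\cdot m(\lambda)\geq\fc$, and
\item\label{T1.2} for every $\lambda$, either $m(\lambda)\leq\fc$ or $m(\lambda)=2^\fc$.
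\end{enumerate}
Then $m=m_A$ for a simple, unital, nuclear C*-algebra $A$ that is faithfully represented on a separable Hilbert space. In addition, $A$ has a unique tracial state, all automorphisms of $A$ are inner, and $A$ is not isomorphic to its opposite algebra.

Conversely, suppose that a simple C*-algebra $A$ is faithfully represented on a separable Hilbert space and is not isomorphic to an algebra of compact operators. Then $m_A$ vanishes outside $[\aleph_0,\fc]$, satisfies \eqref{T1.1}, and is bounded by $2^\fc$.
\end{theorem}

\begin{coro}\label{C2}
There is a simple nuclear C*-algebra with exactly two irreducible representations up to equivalence, one on a separable and one on a nonseparable Hilbert space. \qed
\end{coro}

Theorem~\ref{T1} is a complete classification of the functions $m_A$ for separably represented simple algebras with at most $\fc$ irreducible representations. If $2^\fc=\fc^+$, it covers all separably represented simple algebras.

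The closest earlier results are the following. Assuming Jensen's $\diamondsuit_{\aleph_1}$, Farah and Hirshberg \cite{FH} constructed simple nuclear algebras with exactly $n$ irreducible representations, $1\le n\leq\aleph_0$, that have only inner automorphisms and are not isomorphic to their opposites. They asked whether a simple nuclear algebra not isomorphic to its opposite exists in ZFC, and Theorem~\ref{T1} answers this. Calder\'on and Farah \cite{CF} obtained separably represented simple algebras with any finite number $n\geq 2$ of irreducible representations from CH and a weak form of $\diamondsuit_{\aleph_1}$. Recently Tanaka \cite{Tan} and OpenAI \cite{OAI} gave ZFC counterexamples to Naimark's problem, that is, non-elementary algebras with a single irreducible representation. The unitaries used in \S\ref{S1} are Tanaka's. His main theorem makes no assertion about nuclearity or automorphisms; Lemma~\ref{L.structure} shows in passing that his algebra is nuclear.

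We also treat algebras whose smallest irreducible representation has an arbitrary dimension.

\begin{theorem}\label{T3}
Let $S$ be a nonempty set of infinite cardinals and let $\kappa=\min S$. If $S=\Dim(A)$ for a simple C*-algebra $A$, then $\sup S\leq2^\kappa$.

Conversely, assume $\sup S\leq\kappa^\rho$ for an infinite cardinal $\rho$ such that $\kappa^{<\rho}=\kappa$. Then $S=\Dim(A)$ for a simple, unital, nuclear $A$. If $\kappa=\aleph_0$, then $A$ can be chosen to be AF.
\end{theorem}

One can always take $\rho=\aleph_0$. If $2^{<\kappa}=\kappa$ one can take $\rho=\cf\kappa$, and then $\kappa^\rho=2^\kappa$. So the necessary condition is sufficient whenever $2^\kappa=\kappa^{\aleph_0}$ or $2^{<\kappa}=\kappa$, in particular for $\kappa=\aleph_0$. It is natural to ask whether the necessary conditions in Theorems~\ref{T1} and~\ref{T3} are always sufficient. This cannot be decided.

\begin{theorem}\label{T4}
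If ZFC is consistent, each of the following is independent of ZFC.
\begin{enumerate}
\item[(a)] Theorem~\ref{T1} remains true when \eqref{T1.2} is weakened to $m(\lambda)\leq2^\fc$.
\item[(b)] Every nonempty set $S$ of infinite cardinals with $\sup S\leq2^{\min S}$ is equal to $\Dim(A)$ for a simple nuclear C*-algebra $A$.
\end{enumerate}
\end{theorem}

Theorem~\ref{T1} is proved in \S\ref{S1} and \S\ref{S2}, Theorem~\ref{T3} in \S\ref{S3}, and Theorem~\ref{T4} in \S\ref{S4}. We use the following conventions and standard facts. If $B\subseteq C$ are C*-algebras, then $B^{**}$ is identified with the weak* closure of $B$ in $C^{**}$. States are identified with their normal extensions to the bidual. Equivalence classes of irreducible representations of $A$ correspond to the direct summands of $A^{**}$ that are type I factors. An algebra $A$ is nuclear if and only if $A^{**}$ is injective (\cite[\S IV.3.1]{Bl}). AF means a direct limit of finite-dimensional algebras, over any directed set. Background can be found in \cite{Bl}, \cite{Fa:Book} and \cite{Ku}.

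\section{Gluing representations}\label{S1}

We start with two lemmas that are used in all of our constructions.

\begin{lemma}\label{L.matrix}
Let $B\subseteq C$ be a unital inclusion of C*-algebras. Let $p_x$, for $x\in Y$, be pairwise inequivalent minimal projections of $B^{**}$ with central supports $z_x$. Write $z_xB^{**}\cong\cB(H_x)$ and $z=\sum_x z_x$. Suppose that $v_x\in C^{**}$ satisfy $v_x^*v_x=p_x$ and $v_xv_x^*=p$ for a fixed projection $p$. Let $N\subseteq pC^{**}p$ be a von Neumann algebra with unit $p$, and let $M\subseteq zC^{**}z$ be the von Neumann algebra generated by $zB^{**}$ and all $v_y^*Nv_x$. Then
\[
\textstyle M\cong\cB(\bigoplus_{x\in Y}H_x)\vn N
\]
by an isomorphism that sends $v_y^*av_x$, for $a\in N$, to $E_{yx}\otimes a$, where the $E_{yx}$ are rank one matrix units. Also, $v_yMv_x^*=N$ for all $x$ and $y$.
\end{lemma}

\begin{proof}
Choose matrix units $f^x_{jk}$ for $z_xB^{**}$ with $f^x_{00}=p_x$, and put $w_{(x,k)}=v_xf^x_{0k}$. These partial isometries have final projection $p$. Their initial projections are orthogonal and add up to $z$. Hence $a\mapsto(w_saw_t^*)_{s,t}$ is an isomorphism of $zC^{**}z$ onto $\cB(\bigoplus H_x)\vn pC^{**}p$. It sends $f^x_{jk}$ to $E_{(x,j),(x,k)}\otimes p$, and it sends $v_y^*av_x$ to $E_{(y,0),(x,0)}\otimes a$. These elements generate $\cB(\bigoplus H_x)\vn N$. Finally, for $b\in M$ the element $v_ybv_x^*$ is one of the matrix entries of~$b$.
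\end{proof}

\begin{lemma}\label{L.simple}
Let $B\subseteq A$ be a unital inclusion with $B$ simple. Let $e\in B^{**}$ be a projection that is central in $A^{**}$ and satisfies $eA^{**}=eB^{**}$. If $\omega$ is a state of $A$ with $\omega(e)=1$, then $\omega$ is the only state of $A$ that extends $\omega\rs B$. If in addition the GNS representation $\pi_\omega$ is faithful, then $A$ is simple.
\end{lemma}

\begin{proof}
A state $\psi$ that agrees with $\omega$ on $B$ agrees with it on $B^{**}$. So $\psi(e)=1$, and $\psi(a)=\psi(ea)=\omega(ea)=\omega(a)$ for all $a\in A$.

Let $J$ be a proper closed ideal of $A$. Then $B$ embeds unitally into $A/J$, so $\omega\rs B$ extends to a state of $A$ that vanishes on $J$. This state is $\omega$, and therefore $J\subseteq\ker\pi_\omega$.
\end{proof}

In the rest of this section and in \S\ref{S2}, $B=\bigotimes_\bbN M_2(\bbC)$ is the CAR algebra, $\tau$ is its trace, and $R=\pi_\tau(B)''$ is the hyperfinite II$_1$ factor. By $R^{**}$ we mean the bidual of $R$ as a C*-algebra.

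Let $q_0=1$, let $q_n$ be the tensor product of the projections $\operatorname{diag}(1,0)$ in the first $n$ factors, and let $e_n=q_n-q_{n+1}$. Let $\phi$ be the pure product state with $\phi(q_n)=1$ for all $n$, and let $p=\inf_nq_n$, computed in $B^{**}$. If $b$ belongs to the first $n$ factors then $q_nbq_n=\phi(b)q_n$. Hence $pbp=\phi(b)p$ for all $b\in B$, and $p$ is the minimal projection of $B^{**}$ supporting $\phi$.

Let $X$ be the set of equivalence classes of irreducible representations of $B$. By Glimm's theorem $|X|=\fc$. The automorphisms of $B$ act transitively on its pure states (\cite{KOS}). So for each $x\in X$ we can fix an automorphism $\beta_x$ such that $\phi\circ\beta_x^{-1}$ belongs to the class $x$. Put
\[
q^x_n=\beta_x(q_n),\qquad e^x_n=\beta_x(e_n),\qquad \textstyle p_x=\inf_nq^x_n\in B^{**}.
\]
The $p_x$ are pairwise inequivalent minimal projections. Their central supports $z_x$ in $B^{**}$ give all of its type I factor summands $z_xB^{**}\cong\cB(H_x)$, and each $H_x$ has dimension $\aleph_0$. For $Y\subseteq X$ write $z_Y=\sum_{x\in Y}z_x$.

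\begin{definition}
A unitary $u\in R$ is a \emph{chart at $x$} if $ue^x_n\in B$ and $ue^x_nu^*=e_n$ for all $n$.
\end{definition}

Charts exist (compare \cite[\S\S2--3]{Tan}). Indeed, $e^x_n$ and $e_n$ have the same trace, so some $w_n\in B$ satisfies $w_n^*w_n=e^x_n$ and $w_nw_n^*=e_n$. Since $\tau(q^x_n)=\tau(q_n)=2^{-n}$, the sum $\sum_nw_n$ converges strongly in $R$ to a chart. A chart $u$ at $x$ satisfies $uq^x_n=q_nu$ for all $n$, and therefore
\begin{equation}\label{E.chart}
up_x=pu\quad\text{in }R^{**}.
\end{equation}

Let $\Delta\cong\ell^\infty$ be the algebra of all strong sums $\sum_nf(n)e_n$ in $R$ with $f$ bounded. Let $\Delta_{\min}\subseteq B$ be the subalgebra corresponding to convergent $f$. Suppose $E$ is a C*-algebra with $\Delta_{\min}\subseteq E\subseteq\Delta$. Then $1-p$ is the central projection of $E^{**}$ supporting the ideal $c_0$, so $E^{**}p\cong(E/c_0)^{**}$.

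Suppose we are given a partition of $X$ into \emph{blocks} $X_i$, $i\in I$, a C*-algebra $\Delta_{\min}\subseteq\Delta_i\subseteq\Delta$ for each $i$, and a chart $u_x$ at each $x$. Define
\begin{equation}\label{E.A}
A=C^*\bigl(B\cup\{u_y^*du_x: i\in I,\ x,y\in X_i,\ d\in\Delta_i\}\bigr)\subseteq R.
\end{equation}
Let $K_i$ be the spectrum of $\Delta_i/c_0$.

\begin{lemma}\label{L.structure}
The algebra $A$ has the following properties.
\begin{enumerate}
\item\label{LS.1} Each $z_{X_i}$ is central in $A^{**}$, and $(1-z_X)A^{**}=(1-z_X)B^{**}$.
\item\label{LS.2} $z_{X_i}A^{**}\cong\cB(\bigoplus_{x\in X_i}H_x)\vn\Delta_i^{**}p$, with $u_y^*ru_x$ corresponding to $E_{yx}\otimes r$ for $r\in\Delta_i^{**}p$. Also, $pu_yA^{**}u_x^*p\subseteq\Delta^{**}p$ for all $x,y\in X$.
\item\label{LS.3} The classes of irreducible representations of $A$ correspond bijectively to the pairs $(i,t)$ with $i\in I$ and $t\in K_i$. The representation corresponding to $(i,t)$ has dimension $\aleph_0\cdot|X_i|$.
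\item\label{LS.4} $A$ is simple and nuclear, and $\tau$ is its only tracial state.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a generator $g=u_y^*du_x$, with $d=\sum_nf(n)e_n$. We have
\[
ge^x_n=f(n)(u_ye^y_n)^*(u_xe^x_n)\in B.
\]
Hence $g(1-q^x_n)\in B$ for all $n$, and $g(1-p_x)\in B^{**}$. With $v_x=pu_x$, \eqref{E.chart} gives $v_x^*v_x=p_x$, $v_xv_x^*=p$ and $gp_x=v_y^*(dp)v_x$. So $A^{**}$ is generated by $B^{**}$ and the elements $v_y^*(dp)v_x$. Such an element lies in $z_{X_i}R^{**}z_{X_i}$, where $X_i$ is the block of $x$ and $y$. This proves \eqref{LS.1}.

Lemma~\ref{L.matrix} now gives \eqref{LS.2}. For the last assertion of \eqref{LS.2}, note that $v_yA^{**}v_x^*=0$ when $x$ and $y$ lie in different blocks.

The algebra $(1-z_X)B^{**}$ has no type I factor summand. The minimal projections of $\Delta_i^{**}p\cong C(K_i)^{**}$ correspond to the points of $K_i$. This proves \eqref{LS.3}.

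By \eqref{LS.1} and \eqref{LS.2}, $A^{**}$ is the product of a summand of the injective algebra $B^{**}$ and a type I von Neumann algebra. It is therefore injective, and $A$ is nuclear. Next, $\tau(p_x)=\lim_n2^{-n}=0$, and $z_x$ is a sum of projections equivalent to $p_x$. By normality $\tau(z_X)=0$. Since $\tau$ is faithful on $R$, Lemma~\ref{L.simple} applies with $e=1-z_X$ and $\omega=\tau$. So $A$ is simple and $\tau\rs B$ has only one state extension to $A$. Every tracial state of $A$ is such an extension.
\end{proof}

The restrictions in the next lemma are essentially known; see \cite[Proposition~6]{AW} and \cite[\S7]{FK}.

\begin{lemma}\label{L.necessary}
If $A\subseteq\cB(\ell^2(\kappa))$ with $\kappa$ infinite, then $A$ has at most $2^{2^\kappa}$ irreducible representations, each of dimension at most $2^\kappa$. If $A$ is simple and not isomorphic to an algebra of compact operators, then all members of $\Dim(A)$ are infinite and $\sum_\lambda\lambda\cdot m_A(\lambda)\geq\fc$.
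\end{lemma}

\begin{proof}
We have $|A|\leq2^\kappa$. This bounds the dimension of every cyclic representation by $2^\kappa$ and the number of states by $2^{2^\kappa}$.

In the second assertion $A$ is simple and infinite-dimensional, so it has no nonzero finite-dimensional representation. It is also not of type I. Hence a subalgebra of $A$ has the CAR algebra as a quotient (\cite[Theorem~3.7.2]{Fa:Book}), and so the spectrum of some self-adjoint $h\in A$ includes $[0,1]$. For $0<t\leq1$, extend evaluation at $t$ from $C^*(h)$ to a pure state of $A$. In the GNS representation $t$ is an eigenvalue of $h$. Thus $h$ has $\fc$ eigenvalues in the direct sum of the inequivalent irreducible representations.
\end{proof}

\section{Choosing the charts}\label{S2}

Fix the blocks $X_i$ and the algebras $\Delta_i$, and assume that all blocks are infinite. We shall choose the charts so that $A$ has as few automorphisms as possible.

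A \emph{symmetry} of a C*-algebra is a bijection that preserves products and adjoints and is either linear or conjugate-linear. It is \emph{inner} if it equals $\Ad u$ for a unitary $u$ in the algebra. An algebra is isomorphic to its opposite exactly when it has a conjugate-linear symmetry, by composition with the adjoint. So we want all symmetries of $A$ to be inner.

Since $A$ has a unique trace, its symmetries preserve $\|\cdot\|_2$. By the Kaplansky density theorem they extend to symmetries of $R$. A symmetry of $R$ also preserves $\|\cdot\|_2$, so it is determined by its values on a countable dense subset of $B$. Hence $R$ has at most $\fc$ symmetries. Each of them extends to a normal symmetry of $R^{**}$, denoted by the same letter.

\begin{definition}
Let $\alpha$ be a symmetry of $R$. Write $x\to x'$ if $\alpha(p_x)=bp_{x'}b^*$ for a unitary $b\in B$. Call $x$ a \emph{witness} for $\alpha$ if there are $y$ in the block of $x$ and $x',y'\in X$ such that $x\to x'$, $y\to y'$, and $x\notin\{y,x',y'\}$.
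\end{definition}

This notion does not depend on the charts.

\begin{lemma}\label{L.kill}
The charts can be chosen so that $\alpha(A)\neq A$ for every symmetry $\alpha$ of $R$ that has $\fc$ witnesses.
\end{lemma}

\begin{proof}
The projection $e_n$ belongs to the first $n+1$ tensor factors. Let $\sigma_1^n$ and $\sigma_2^n$ be anticommuting self-adjoint unitaries in the next factor. Put $s_0=1$ and $s_j=\sum_ne_n\sigma^n_j\in R$ for $j=1,2$. Then $s_1$ and $s_2$ are anticommuting unitaries. If $u$ is a chart at $x$, so is each $s_ju$.

Enumerate the symmetries with $\fc$ witnesses in order type at most $\fc$. We treat them one at a time, fixing at most four charts at each step. When we come to $\alpha$, fewer than $\fc$ charts have been fixed, so there is a witness $x$ whose chart is still free. Take $y,x',y'$ as in the definition, and unitaries $b,c\in B$ with
\[
\alpha(p_x)=bp_{x'}b^*,\qquad \alpha(p_y)=cp_{y'}c^*.
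\]
Fix $u_y$, $u_{x'}$ and $u_{y'}$ arbitrarily if they are not fixed yet. Take any chart $u$ at $x$, and for $j=0,1,2$ consider the unitary
\[
g_j=u_{y'}\,c^*\,\alpha(u_y^*s_ju)\,b\,u_{x'}^*.
\]
By \eqref{E.chart} and the choice of $b$ and $c$, each $g_j$ commutes with $p$. We have
\[
g_0^*g_j=u_{x'}b^*\alpha(u^*s_ju)bu_{x'}^*,
\]
so $g_0^*g_1p$ and $g_0^*g_2p$ are anticommuting unitaries in $pR^{**}p$. Since $\Delta^{**}p$ is abelian, $g_jp\notin\Delta^{**}p$ for some $j$. Put $u_x=s_ju$ for this $j$. After the last step choose the remaining charts arbitrarily.

Suppose that $\alpha(A)=A$ for one of the enumerated symmetries. In the notation of its step, $c^*\alpha(u_y^*u_x)b\in A$. By Lemma~\ref{L.structure}\eqref{LS.2} we get $g_jp=pg_jp\in\Delta^{**}p$, a contradiction.
\end{proof}

It remains to find the witnesses. For a symmetry $\alpha$ and a state $\psi$ of a C*-algebra, let $\alpha_*\psi$ be the state that agrees with $\psi\circ\alpha^{-1}$ on self-adjoint elements. Write $\sim$ for unitary equivalence of pure states. We use the following theorem:

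\smallskip
\emph{If $C$ is a separable, simple, unital, infinite-dimensional C*-algebra and $\alpha$ is a symmetry of $C$ that is not inner, then $\alpha_*\psi\not\sim\psi$ for some pure state $\psi$.}
\smallskip

\noindent For automorphisms this is due to Kishimoto \cite[Theorem~2.1]{Ki}. Both cases are contained in \cite[Lemma~2.4]{FH}, where the second one is stated for antiautomorphisms.

\begin{lemma}\label{L.Baire}
Let $C$ and $\alpha$ be as above. Let $O$ be a nonempty $\sim$-invariant $G_\delta$ set of pure states of $C$. Then there are $\fc$ pairwise inequivalent $\psi\in O$ such that $\alpha_*\psi\in O$ and $\alpha_*\psi\not\sim\psi$.
\end{lemma}

\begin{proof}
The pure states form a Polish space in the weak* topology, and $\alpha_*$ is a homeomorphism of this space that respects $\sim$. Inequivalent pure states are at distance $2$. So $\psi\sim\psi'$ if and only if $\|\psi\circ\Ad u-\psi'\|\leq1$ for some $u$ in a fixed countable dense set of unitaries. Thus $\sim$ is an $F_\sigma$ relation.

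Since $C$ is simple, every equivalence class is dense (\cite[Theorem~3.4.1]{Dix}). Hence every nonempty invariant $G_\delta$ set is comeager. This applies to $O$ and to $\alpha_*^{-1}(O)$. By the theorem just quoted, it also applies to $\{\psi:\alpha_*\psi\not\sim\psi\}$ and to the complement of any single class. In particular the space has no isolated points, and $\sim$ is meager by the Kuratowski--Ulam theorem. By Mycielski's theorem (\cite[Theorem~19.1]{Kec}), the intersection of the first three comeager sets includes a Cantor set of pairwise inequivalent states.
\end{proof}

\begin{lemma}\label{L.witness}
Let $A$ be defined by \eqref{E.A} using any charts. If $\alpha$ is a symmetry of $R$ such that $\alpha(A)=A$ and $\alpha\rs A$ is not inner, then $\alpha$ has $\fc$ witnesses.
\end{lemma}

\begin{proof}
Consider the subalgebras $C$ of $A$ obtained as follows. Take a countable $Y\subseteq X$ that includes every countable block it meets, and separable C*-algebras $\Delta_{\min}\subseteq\Delta_i'\subseteq\Delta_i$ for the blocks that meet $Y$. Let $C$ be generated by $B$ and all $u_y^*du_x$ with $x,y\in Y\cap X_i$ and $d\in\Delta_i'$. Every countable subset of $A$ is included in such a $C$. Closing off under $\alpha$ and $\alpha^{-1}$ in $\omega$ steps, we find such a $C$ with $\alpha(C)=C$.

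Since $u_x^*\Delta_{\min}u_x\subseteq B$, the algebra $C$ is itself of the form \eqref{E.A}. Its blocks are the nonempty sets $Y\cap X_i$ and the singletons outside $Y$, with $\Delta_{\min}$ attached to the singletons. By Lemma~\ref{L.structure}, $C$ is simple, $z_Y$ is central in $C^{**}$, and the type I factor summands of $(1-z_Y)C^{**}$ are the algebras $z_xC^{**}=z_xB^{**}$ for $x\notin Y$. The restriction $\alpha\rs C$ is not inner. Indeed, if $\alpha$ agreed with $\Ad u$ on $B$ for some $u\in C$, then it would agree with $\Ad u$ on $R$.

Let $O$ be the set of pure states $\psi$ of $C$ with $\psi(z_Y)=0$. It is nonempty and invariant. A pure state $\psi$ belongs to $O$ if and only if $\inf_n\psi(bq_n^yb^*)=0$ for all $y\in Y$ and all $b$ in a fixed countable dense set of unitaries of $B$. So $O$ is $G_\delta$. By Lemma~\ref{L.Baire} there are $\fc$ points $x\notin Y$ such that $\alpha(z_x)=z_{x'}$ for some $x'\notin Y\cup\{x\}$. We show that each such $x$ is a witness.

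Observe that if $y,y'\notin Y$ and $\alpha(z_y)=z_{y'}$, then $\alpha(p_y)$ is a minimal projection of $z_{y'}B^{**}$. By Kadison's transitivity theorem, $y\to y'$. In particular $x\to x'$.

Let $X_i$ and $X_j$ be the blocks of $x$ and $x'$. The set $X_i\setminus Y$ is infinite, by the choice of $Y$. The projections $\alpha(p_y)$, for $y\in X_i\setminus Y$, are minimal and pairwise inequivalent in $C^{**}$. In $A^{**}$ they are all equivalent to $\alpha(p_x)$, hence to $p_{x'}$, and so they lie below $z_{X_j}$.

We claim that at most one of them lies below $z_Y$. Otherwise two of them lie below $z_{Y\cap X_j}$. Fix $t\in Y\cap X_j$. By Lemma~\ref{L.structure}\eqref{LS.2} for $C$, these two are equivalent to $u_t^*r_1u_t$ and $u_t^*r_2u_t$ for distinct, hence orthogonal, minimal projections $r_1,r_2\in(\Delta_j')^{**}p$. Since $\Delta_j^{**}p$ is abelian, Lemma~\ref{L.structure}\eqref{LS.2} for $A$ shows that $u_t^*r_1u_t$ and $u_t^*r_2u_t$ are inequivalent in $A^{**}$. This contradiction proves the claim.

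So for all but at most one $y\in X_i\setminus Y$ there is $y'\notin Y$ with $\alpha(z_y)=z_{y'}$, and the map $y\mapsto y'$ is injective. Choose such a $y$ with $y\neq x$ and $y'\neq x$. Then $y\to y'$, and $x$ is a witness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
The converse part is Lemma~\ref{L.necessary}. Given $m$, let $m'(\lambda)=\min(m(\lambda),\fc)$. Then $\sum_\lambda\lambda\cdot m'(\lambda)=\fc$, so $X$ has a partition with exactly $m'(\lambda)$ blocks of cardinality $\lambda$ for every $\lambda$. All blocks are infinite.

If $m(|X_i|)\leq\fc$ let $\Delta_i=\Delta_{\min}$, so that $K_i$ is a point. If $m(|X_i|)=2^\fc$ let $\Delta_i=\Delta$, so that $K_i=\beta\bbN\setminus\bbN$ has $2^\fc$ points. Choose the charts by Lemma~\ref{L.kill} and define $A$ by \eqref{E.A}.

The algebra $A\subseteq R$ acts faithfully on a separable Hilbert space. By Lemma~\ref{L.structure} it is simple and nuclear, it has a unique trace, and $m_A=m$. By Lemmas~\ref{L.kill} and~\ref{L.witness}, all of its symmetries are inner.
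\end{proof}

\section{More on dimensions}\label{S3}

We need the one-point case of Lemma~\ref{L.matrix}.

\begin{lemma}\label{L.point}
Suppose $A$ is generated by C*-subalgebras $B$ and $D$ that contain its unit. Let $p$ be a minimal projection of $B^{**}$ with central support $z$, and write $zB^{**}\cong\cB(H_p)$. Assume that $p$ commutes with $D$ and that $D(1-p)\subseteq B^{**}$. Then $z$ is central in $A^{**}$, and
\[
(1-z)A^{**}=(1-z)B^{**},\qquad zA^{**}\cong\cB(H_p)\vn N,
\]
where $N$ is the weak* closure of $Dp$.
\end{lemma}

\begin{proof}
The algebra $A^{**}$ is generated by $B^{**}$ and $Dp$, and $Dp\subseteq zA^{**}z$. Apply Lemma~\ref{L.matrix} with a single projection $p_x=v_x=p$.
\end{proof}

The algebra in the next lemma is a concrete version of the Cuntz--Pimsner algebra studied by Kumjian \cite{Kum}. We need to know its irreducible representations.

\begin{lemma}\label{L.Cuntz}
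Let $\kappa$ be infinite and let $D$ be a unital nuclear C*-algebra with a faithful representation of dimension at most $\kappa$. Then there is a simple, unital, nuclear $A$ with
\[
\Dim(A)=\{\kappa\}\cup\{\lambda\in\Dim(D):\lambda>\kappa\}.
\]
\end{lemma}

\begin{proof}
Represent $D$ faithfully, unitally, and with infinite multiplicity on $H=\ell^2(\kappa)$. Let $\Omega$ be the set of eventually zero sequences in $\kappa$ and let $L=\ell^2(\Omega)$. Prefixing an ordinal to a sequence is a bijection $\kappa\times\Omega\to\Omega$, and it gives a unitary $U\colon H\otimes L\to L$. For $h\in H$ and $d\in D$ define operators on $L$ by
\[
s_h\zeta=U(h\otimes\zeta),\qquad \iota(d)=U(d\otimes1)U^*.
\]
Then $\iota(d)s_h=s_{dh}$. Write $s_\gamma$ for $s_h$ when $h$ is the basis vector $\delta_\gamma$, $\gamma<\kappa$. These are isometries with orthogonal ranges.

Let $B=C^*(s_\gamma:\gamma<\kappa)$ and $A=C^*(B\cup\iota(D))$. The algebra $B$ contains every $s_h$. It is a direct limit of copies of $\mathcal O_\infty$, so it is simple and nuclear (\cite{Cu}). It has density $\kappa$ and contains $\kappa$ nonzero orthogonal projections. Hence all of its irreducible representations have dimension $\kappa$.

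Let $p=1-\sum_\gamma s_\gamma s_\gamma^*$, with the sum taken in $B^{**}$. We have $ps_h=0$ for all $h$. The words $s_{\gamma_1}\cdots s_{\gamma_k}s_{\gamma'_1}^*\cdots s_{\gamma'_l}^*$, with $k,l\geq0$, span a dense subspace of $B$, so $pB^{**}p=\bbC p$. Also,
\[
\textstyle\iota(d)(1-p)=\sum_\gamma s_{d\delta_\gamma}s_\gamma^*\in(1-p)B^{**}.
\]
Applying this to $d$ and to $d^*$ shows that $\iota(d)$ commutes with $p$.

We claim that the normal extension of $d\mapsto\iota(d)p$ to $D^{**}$ is injective. It suffices to show that every state $\sigma$ of $D$ equals $\psi\circ\iota$ for a state $\psi$ of $A$ with $\psi(p)=1$. The state $\sigma$ is a weak* limit of convex combinations of vector states. Since the multiplicity is infinite, it is the limit of the vector states given by a weakly null net of unit vectors $h_j\in H$. Let $\zeta_0\in L$ be the basis vector of the zero sequence. Let $\psi$ be a cluster point of the vector states of $A$ given by $s_{h_j}\zeta_0$. Then $\psi\circ\iota=\sigma$. Moreover $\|s_\gamma^*s_{h_j}\zeta_0\|=|\langle h_j,\delta_\gamma\rangle|\to0$ for every $\gamma$, so $\psi(p)=1$. This proves the claim, and shows that $p\neq0$.

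Lemma~\ref{L.point} now gives
\[
A^{**}\cong(1-z)B^{**}\oplus\bigl(\cB(\ell^2(\kappa))\vn D^{**}\bigr).
\]
This algebra is injective, so $A$ is nuclear. The irreducible representations from the first summand have dimension $\kappa$. Those from the second have the dimensions $\kappa\cdot\lambda$ for $\lambda\in\Dim(D)$.

The vector $\zeta_0$ is cyclic for $B$, and the projection onto it is the strong limit of $s_0^n(s_0^*)^n$. So $B$ acts irreducibly on $L$. In this representation $\sum_\gamma s_\gamma s_\gamma^*=1$, so $p$ and $z$ are sent to $0$. Hence the first summand does contribute an irreducible representation. Finally, $A$ is simple by Lemma~\ref{L.simple}, applied to $e=1-z$ and the vector state of $\zeta_0$.
\end{proof}

Fix $S$, $\kappa$ and $\rho$ as in the second part of Theorem~\ref{T3}. Since $\sum_{\lambda\in S}\lambda=\sup S\leq\kappa^\rho$, there are disjoint sets $Z_\lambda$, for $\lambda\in S$, of functions from $\rho$ to $\kappa$ with $|Z_\lambda|=\lambda$. Let $Z$ be their union. Write $x\approx y$ if $x$ and $y$ belong to the same $Z_\lambda$.

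\begin{lemma}\label{L.tree}
There is a unital type I algebra $D$ with a faithful representation of dimension at most $\kappa$ such that $\{\lambda\in\Dim(D):\lambda>\kappa\}=S\setminus\{\kappa\}$.
\end{lemma}

\begin{proof}
For $\gamma\leq\rho$ let $H_\gamma=\ell^2(\{x\rs\gamma:x\in Z\})$. As $\kappa^{<\rho}=\kappa$, the space $\bigoplus_{\gamma<\rho}H_\gamma$ has dimension at most $\kappa$. We work in $\prod_{\gamma\leq\rho}\cB(H_\gamma)$. It contains, as scalars in each coordinate, the algebra $C(\rho+1)$ of continuous functions on the compact ordinal space $\rho+1$.

For $x,y\in Z$ let $g_{xy}$ be the element whose $\gamma$th coordinate is the matrix unit $E_{x\rs\gamma,y\rs\gamma}$. Let $\chi_{xy}\in C(\rho+1)$ be the characteristic function of the clopen set $\{\gamma:x\rs\gamma=y\rs\gamma\}$. Then
\begin{equation}\label{E.tree}
g_{xy}^*=g_{yx},\qquad g_{xy}g_{x'y'}=\chi_{yx'}g_{xy'},\qquad\chi_{xx'}g_{xy}=\chi_{xx'}g_{x'y}.
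\end{equation}
Let $D'$ be generated by $C(\rho+1)$ and all $g_{xy}$. Let $D$ be generated by $C(\rho+1)$ and the $g_{xy}$ with $x\approx y$.

An irreducible representation $\pi$ of $D'$ acts on the central subalgebra $C(\rho+1)$ by evaluation at some $\gamma$. By \eqref{E.tree}, $\pi(g_{xy})$ depends only on $x\rs\gamma$ and $y\rs\gamma$, and these operators multiply as matrix units. So $\pi$ is either one-dimensional or equivalent to the coordinate representation on $H_\gamma$. Hence $D'$ is of type I, and so is its subalgebra $D$.

Every irreducible representation of $D$ is contained in the restriction of one of $D'$. If its dimension exceeds $\kappa$, it is therefore contained in $H_\rho=\bigoplus_\lambda\ell^2(Z_\lambda)$. The summands $\ell^2(Z_\lambda)$ are irreducible and inequivalent for $D$. This gives the assertion about $\Dim(D)$.

By \eqref{E.tree}, the elements $a=f+\sum_{x,y\in F}f_{xy}g_{xy}$ with $F\subseteq Z$ finite and $f,f_{xy}\in C(\rho+1)$ are dense in $D'$. Pick $x_0\in Z\setminus F$. For all $\gamma$ from some $\gamma_0<\rho$ on, restriction to $\gamma$ is injective on $F\cup\{x_0\}$. For these $\gamma$,
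\[
\|a(\gamma)\|=\max\bigl(|f(\gamma)|,\ \|f(\gamma)1+(f_{xy}(\gamma))_{x,y\in F}\|\bigr),
\]
which is continuous in $\gamma$. So $\|a(\rho)\|\leq\sup_{\gamma<\rho}\|a(\gamma)\|$, and $D'$ acts faithfully on $\bigoplus_{\gamma<\rho}H_\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Irreducible representations of a simple algebra are faithful, so the necessary condition follows from Lemma~\ref{L.necessary}. Type I algebras are nuclear, so Lemmas~\ref{L.Cuntz} and~\ref{L.tree} give a simple nuclear $A$ with $\Dim(A)=S$.

It remains to find an AF example when $\kappa=\aleph_0$. In this case $\sup S\leq\fc$, so we may take the sets $Z_\lambda$ inside $\{0,1\}^\bbN$. Let $t_n$ be the projection of $\bbC\oplus\ell^2(\{0,1\}^n)$ onto the first summand, and let
\[
\textstyle B=\bigotimes_{n\geq0}\cB\bigl(\bbC\oplus\ell^2(\{0,1\}^n)\bigr).
\]
Let $B_k$ be the product of the first $k$ factors and let $q_k=t_0\otimes\dots\otimes t_{k-1}$. As in \S\ref{S1}, $p=\inf_kq_k$ is a minimal projection of $B^{**}$, and the trace $\tau$ of $B$ vanishes on its central support $z$. For $x\approx y$ define, as strong sums in $\pi_\tau(B)''$,
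\[
g^k_{xy}=\sum_{n\geq k}t_k\otimes\dots\otimes t_{n-1}\otimes E_{x\rs n,y\rs n},\qquad g_{xy}=g^0_{xy}.
\]
Here $E_{x\rs n,y\rs n}$ acts in the $n$th factor. Then $g_{xy}$ commutes with $q_k$, $g_{xy}(1-q_k)\in B_k$, and $g_{xy}q_k=q_kg^k_{xy}$. Also, $g^k_{xy}$ commutes with $B_k$.

Let $D$ be generated by all $q_k$ and $g_{xy}$, and let $A=C^*(B\cup D)$. If $F\subseteq Z$ is finite and restriction to $k$ is injective on $F$, then the $g^k_{xy}$ with $x\approx y$ in $F$ multiply as matrix units. So $B_k$ and the corresponding $g_{xy}$ generate a finite-dimensional algebra. These algebras form a directed family with dense union in $A$, hence $A$ is AF.

Lemma~\ref{L.point} applies to $B$, $D$ and $p$. Lemma~\ref{L.simple}, with $e=1-z$ and $\omega=\tau$, shows that $A$ is simple. In $D^{**}$, the projection $1-p$ supports the ideal generated by the $1-q_k$, so $N\cong(Dp)^{**}$. The algebra $Dp$ is generated by its unit and the matrix units $g_{xy}p$, which are nonzero because $\|g_{xy}q_k\|=1$ for all $k$. Its irreducible representations of dimension greater than one are those on the spaces $\ell^2(Z_\lambda)$. All irreducible representations of $B$ have dimension $\aleph_0$, so Lemma~\ref{L.point} gives $\Dim(A)=S$.
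\end{proof}

\section{Independence}\label{S4}

Throughout this section the ground model $V$ satisfies GCH. Let $\theta=\aleph_{\omega_1}$, and let $\bbP$ be the poset of finite partial functions from $\theta$ to $\{0,1\}$. It is ccc and forces $\fc=\theta$. Since the cofinality of $2^{\aleph_1}$ is greater than $\aleph_1$, it also forces $2^{\aleph_1}>\fc$. We write $[F]^2$ for the set of two-element subsets of $F$.

\begin{lemma}\label{L.names}
The following holds in every $\bbP$-generic extension. Let $N(s,n)\subseteq\omega_1$, for $s\in[\omega_6]^2$ and $n\in\bbN$, be such that $\bigcap_{s\in[F]^2}N(s,n)\neq\emptyset$ for every $n$ and every finite $F\subseteq\omega_6$. Then there are $W\subseteq\omega_6$ of cardinality $\aleph_3$ and a countable $T\subseteq\omega_1$ that meets $\bigcap_{s\in[F]^2}N(s,n)$ for every $n$ and every finite $F\subseteq W$.
\end{lemma}

\begin{proof}
Work in $V$. Choose names $\dot N(s,n)$ for which the hypothesis is forced by the trivial condition; this is possible by interpreting all of them as $\omega_1$ whenever the hypothesis fails. We may assume that they are nice names. Thus $\dot N(s,n)$ is given by one countable antichain for each element of $\omega_1$.

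For each $s$ fix an injection $j_s\colon\omega_1\to\theta$ whose range includes the domains of all conditions that occur in the names $\dot N(s,n)$, $n\in\bbN$. Pulling these names back along $j_s$ gives a sequence $t(s)$ of nice names for the poset of finite partial functions on $\omega_1$. There are at most $2^{\aleph_1}=\aleph_2$ possible values of $t(s)$.

For a four-element subset of $\omega_6$, list its pairs lexicographically as $s_1,\dots,s_6$. Colour it by the sequences $t(s_k)$ together with the sets
\[
\{(\xi,\zeta)\in\omega_1^2: j_{s_k}(\xi)=j_{s_l}(\zeta)\},\qquad 1\leq k,l\leq6.
\]
There are at most $\aleph_2$ colours. Under GCH the Erd\H os--Rado theorem gives $\aleph_6\to(\aleph_3)^4_{\aleph_2}$ (\cite[Theorem~7.3]{Kan}). Let $W$ be a homogeneous set of cardinality $\aleph_3$.

Let $F,F'\subseteq W$ have the same finite cardinality $k\geq4$, and let $s\mapsto s'$ be induced by the increasing bijection from $F$ to $F'$. Any two pairs from $F$ lie in a four-element subset of $F$. So by homogeneity $t(s)=t(s')$, and $j_s(\xi)\mapsto j_{s'}(\xi)$, for $s\in[F]^2$ and $\xi<\omega_1$, is a well-defined injection. Extend it to a permutation of $\theta$. The induced automorphism of $\bbP$ sends $\dot N(s,n)$ to $\dot N(s',n)$ for all $s\in[F]^2$ and all $n$.

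For each $k\geq4$ fix one $k$-element set $F\subseteq W$. By the ccc, for each $n$ there is a countable $T_{k,n}\subseteq\omega_1$ in $V$ that is forced to meet $\bigcap_{s\in[F]^2}\dot N(s,n)$. By the previous paragraph, the same $T_{k,n}$ works for every $k$-element subset of $W$. Let $T=\bigcup_{k,n}T_{k,n}$.
\end{proof}

\begin{lemma}\label{L.reflect}
The following holds in every $\bbP$-generic extension. If a C*-algebra $A\subseteq\cB(\ell^2(\omega_1))$ has an irreducible representation of dimension at least $\aleph_6$, then it has one whose dimension lies in $[\aleph_3,\fc]$.
\end{lemma}

\begin{proof}
Adjoining the identity does not affect the infinite-dimensional irreducible representations, so assume $1\in A$. Let $\pi$ be the given representation. Fix a unit vector $\xi$ and orthonormal vectors $\xi_\gamma$, $\gamma<\omega_6$, in its space. By Kadison's transitivity theorem there are unitaries $a_\gamma\in A$ with $\pi(a_\gamma)\xi=\xi_\gamma$. Likewise, for $s=\{\gamma<\delta\}$ there is a self-adjoint $b_s\in A$ with $\pi(b_s)\xi_\gamma=\xi_\gamma$ and $\pi(b_s)\xi_\delta=0$. Put
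\[
h_s=a_\gamma^*(1-b_s)^2a_\gamma+a_\delta^*b_s^2a_\delta\geq0.
\]
Then $\pi(h_s)\xi=0$ for all $s$. So no finite sum of the $h_s$ is invertible in $A$, and hence none is invertible in $\cB(\ell^2(\omega_1))$.

Let $\{\eta_\nu:\nu<\omega_1\}$ be dense in the unit sphere of $\ell^2(\omega_1)$. By the above, the sets
\[
N(s,n)=\{\nu<\omega_1:\langle h_s\eta_\nu,\eta_\nu\rangle<2^{-n}\}
\]
satisfy the hypothesis of Lemma~\ref{L.names}. Take $W$ and $T$ from that lemma, and let
\[
J=\{a\in A: a\eta_\nu=0\text{ for all }\nu\in T\}.
\]
A coset $a+J$ is determined by countably many vectors in $\ell^2(\omega_1)$. So $|A/J|\leq\aleph_1^{\aleph_0}=\fc$.

Consider the states $\psi$ of $A$ such that $\psi(a^*a)=0$ for all $a\in J$ and $\psi(h_s)=0$ for all $s\in[W]^2$. They form a closed face of the state space. This face is nonempty: by the choice of $T$ and compactness, it contains a weak* limit of vector states given by $\eta_\nu$ with $\nu\in T$. Let $\psi$ be an extreme point of the face. It is a pure state; let $(\pi_\psi,H_\psi,\xi_\psi)$ be its GNS triple.

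A quotient of $A/J$ is dense in $H_\psi$, so $\dim H_\psi\leq\fc$. For $s=\{\gamma<\delta\}\subseteq W$, the equality $\psi(h_s)=0$ says that $\pi_\psi(a_\gamma)\xi_\psi$ and $\pi_\psi(a_\delta)\xi_\psi$ are eigenvectors of $\pi_\psi(b_s)$ with eigenvalues $1$ and $0$. So the unit vectors $\pi_\psi(a_\gamma)\xi_\psi$, for $\gamma\in W$, are orthogonal, and $\dim H_\psi\geq\aleph_3$.
\end{proof}

For the other half of Theorem~\ref{T4} let $\mathbb Q$ be the poset of countable partial functions from $\omega_4$ to $\{0,1\}$. It is countably closed and $\aleph_2$-cc, and it forces $\fc=\aleph_1$ and $2^\fc=\aleph_4$.

\begin{lemma}\label{L.count}
In a $\mathbb Q$-generic extension $V[G]$, no simple C*-algebra $A$ satisfies $m_A(\aleph_0)=\aleph_3$.
\end{lemma}

\begin{proof}
Suppose $A$ does. It acts faithfully on a separable Hilbert space, so we may assume that its underlying set is $\omega_1$. By the chain condition, its operations and norm belong to a model $V'$ generated over $V$ by $\aleph_1$ coordinates of $G$. In $V'$ we have $2^{\aleph_1}=\aleph_2$, and $V[G]$ is a generic extension of $V'$ by the remaining coordinates. From now on we force over $V'$.

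Only $\aleph_2$ functions from $\omega_1$ to $\bbC$ belong to $V'$. So some pure state of $A$ with a separable GNS space is not in $V'$. Take a name $\dot\psi$ for it and a condition $r$ forcing that $\dot\psi$ is such a state and is not in $V'$. By the chain condition we may assume that $r$ and $\dot\psi$ involve only a set $K$ of $\aleph_1$ coordinates.

In $V'$, choose $\aleph_4$ disjoint sets $K_\gamma$ of $\aleph_1$ coordinates each. Permuting coordinates, copy $(r,\dot\psi)$ to a pair $(r_\gamma,\dot\psi_\gamma)$ on $K_\gamma$. Then $r_\gamma$ forces the same statement about $\dot\psi_\gamma$. Conditions are countable, so by genericity every uncountable set of indices in $V'$ contains a $\gamma$ with $r_\gamma\in G$. Hence there are $\aleph_4$ such $\gamma$.

The corresponding states are outside $V'$ and lie in mutually generic extensions of $V'$, so they are distinct. A unitary equivalence class contains at most $|A|=\aleph_1$ pure states. Therefore $m_A(\aleph_0)\geq\aleph_4$, a contradiction.
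\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}]
Under GCH we have $2^\fc=\fc^+$, and $2^{<\kappa}=\kappa$ for every infinite $\kappa$. So (a) and (b) follow from Theorems~\ref{T1} and~\ref{T3}.

In the $\mathbb Q$-generic extension, let $m(\aleph_0)=\aleph_3$ and let $m$ vanish elsewhere. This function satisfies the weakened hypotheses in (a). By Lemma~\ref{L.count} it is not realized, so (a) fails.

In the $\bbP$-generic extension let $S=\{\aleph_1,2^{\aleph_1}\}$. A simple algebra with $\Dim(A)=S$ would act faithfully on $\ell^2(\omega_1)$. By Lemma~\ref{L.reflect}, $S$ would meet $[\aleph_3,\fc]$, which it does not. So (b) fails, even without the requirement of nuclearity.
\end{proof}

\section{Concluding remarks}

The algebra of \cite{Fa:Graphs} is AF, and the examples of \cite{FH} can be chosen to be AF. The algebras constructed for Theorem~\ref{T1} are not. To see this, take distinct $x$ and $y$ in a block $X_i$ and an irreducible representation on $\bigoplus_{t\in X_i}H_t$. The projection onto $H_x$ commutes with every generator modulo the compact operators. The compression of the unitary $u_y^*u_x$ to $H_x$ is surjective and has a one-dimensional kernel. This nonzero index shows that the unitary group of $A$ is disconnected. For AF algebras, Theorem~\ref{T3} controls the dimensions but not the multiplicities.

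\begin{question}
Is there, in ZFC, an AF algebra as in Corollary~\ref{C2}?
\end{question}

Lemma~\ref{L.Cuntz} shows that simplicity places no restriction on the dimensions above $\kappa$. A set $S$ with least element $\kappa$ is $\Dim(A)$ for a simple nuclear $A$ if and only if $S\setminus\{\kappa\}$ is the set of dimensions above $\kappa$ of some nuclear algebra acting faithfully on $\ell^2(\kappa)$. The trees of Lemma~\ref{L.tree} are one source of such algebras. We do not have a combinatorial characterization that is valid in every model of set theory.

\begin{question}
Suppose $\kappa<\lambda$, $\lambda$ is regular, and $\Dim(A)=\{\kappa,\lambda\}$ for a simple $A$. Must there be a tree with $\kappa$ nodes and at least $\lambda$ branches?
\end{question}

We end with the origins of the methods. Making prescribed pure states equivalent in a larger algebra is the strategy of Akemann and Weaver \cite{AW}. Doing so for all classes of the CAR algebra at once, by summing partial isometries between the shells $e^x_n$, is due to Tanaka \cite{Tan}, as is the uniqueness of the extension of the trace. His algebra is the case of \eqref{E.A} with one block and $\Delta_i=\Delta_{\min}$. The use of Kishimoto's theorem to eliminate automorphisms comes from \cite{FH}. Here $\diamondsuit_{\aleph_1}$ can be avoided because every candidate is a symmetry of the fixed algebra $R$, so that a classical diagonalization of length $\fc$ suffices. Lemma~\ref{L.names} follows the pattern of the arguments of Mitchell \cite{Mi} and Baumgartner \cite{Ba} on trees and almost disjoint families in Cohen extensions. Lemma~\ref{L.count} is a standard argument by isomorphism of names.

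\end{document}
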